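\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The Price of Making Cosmological Perturbations Classical Inside the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inflationary vacuum is homogeneous and isotropic, and Sudarsky has stressed that unitary evolution, with or without decoherence, keeps it so. The usual replies are that the state splits into inhomogeneous branches, or that it collapses. Both are expected to leave the standard predictions intact. We show that this expectation fails for processes acting inside the horizon. In linearized single-field inflation, consider any mechanism of decoherence or collapse that acts on local gauge-invariant observables, leaves the mean field equations unchanged, and consists of events each lying in the past of one point at the end of inflation. We prove an exact sum rule, with no slow-roll approximation, equating the decoherence it produces to the power it adds. For a scale-invariant mechanism in the de Sitter limit, any choice of branches then gives seeds with spectrum $\Sd\le\Pw-\Pw_0^2/\Pw$, where $\Pw$ is the total spectrum and $\Pw_0$ the standard one. This bound is attained. For a process confined to a single past light cone we need no assumption about its form: if it preserves the standard statistics, it leaves the scalar perturbations untouched. The horizon is the exact threshold. We construct a collapse law, with range exceeding the Hubble radius by any given margin, that reproduces the standard statistics exactly and puts any prescribed fraction, short of all, of the power into seeds.
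\end{abstract}

\maketitle

\section{Introduction}

The measured anisotropies of the microwave background agree very well with the variance of the curvature perturbation in the inflationary vacuum. The two are different kinds of object, however. The first is one inhomogeneous pattern, and the second is a quantum uncertainty in a perfectly homogeneous state. Sudarsky \cite{Sudarsky} insisted on this difference. He observed that a symmetric unitary evolution cannot break the symmetry of the state, and argued that tracing over an environment, as in \cite{KP}, does not help. The argument has since been pressed against newer accounts \cite{Berjon}.

There are two common replies. One holds that decoherence divides the symmetric state into branches which are individually asymmetric. The other, advocated in \cite{PSS,Sudarsky}, adds a physical collapse of the wave function. The symmetry argument excludes neither, because in both only the ensemble has to be symmetric. Both need a process that is strong enough to make the perturbations definite and gentle enough to preserve their standard statistics.

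Whether such a process exists has been studied model by model, for environments \cite{MV18,Minimal,Recoh} and for continuous spontaneous localization (CSL) \cite{MVP,CPS,Das,MV20,Landscape,Gundhi}. The closest analysis to ours is that of Martin and Vennin \cite{MV20}, who find for particular collapse operators a window of rates in which both demands are met. Model-independent treatments have held the spectrum fixed and regarded the amount of decoherence as a separate parameter, limited by the back-reaction of the decaying mode \cite{Campo,Haque}.

We show that causality and gauge invariance tie these two quantities together. For a large class of processes acting inside the horizon, the decoherence equals the excess power, and the window is empty. The obstruction of \cite{Sudarsky} thereby extends from unitary evolution to branching and collapse, and it becomes a sharp inequality. We also show exactly where it stops.

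The paper is arranged as follows. Section II formulates the problem. Section III proves the sum rule and the bound on the seeds. Section IV treats arbitrary processes in a single light cone. Section V works out a concrete example and shows that the bound is attained. Section VI discusses the approaches that escape our hypotheses. Section VII constructs a collapse law just beyond the threshold, and Section VIII concludes.

\section{The Problem}

\subsection{Modes}

We work at linear order about a spatially flat single-field background, in conformal time $\eta$, with $\hbar=1$. The comoving curvature perturbation obeys
\be
(z^2\zeta')'=z^2\nabla^2\zeta,\qquad z=aM_P\sqrt{2\epsilon},\qquad \epsilon=-\dot H/H^2 .
\ee
Inflation ends on the surface $\Sigma_e$ given by $\eta=\eta_e$. We allow two cases.
\begin{itemize}
\item {\bf General background.} The function $z$ is smooth and positive on $(-\infty,\eta_e]$, and $z=-c/\eta$ before some arbitrarily early time. The last condition fixes the Bunch--Davies vacuum $|0\rangle$.
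\item {\bf De Sitter limit.} Here $z=-c/\eta$ for all $\eta<0$, $H$ is constant, and $\eta_e=0$.
\end{itemize}
Let $J_k(\eta)$ solve $(z^2J')'+k^2z^2J=0$ and equal $(1+ik\eta)e^{-ik\eta}$ at early times. Put
\be
T_k(\eta)=\frac{J_k(\eta)}{J_k(\eta_e)},\qquad
\sigma_k=\frac{|J_k(\eta_e)|}{c\sqrt{2k^3}},\qquad
\Pw_0(k)=\frac{k^3\sigma_k^2}{2\pi^2}.
\ee
Then $\sigma_kT_k$ is the normalized vacuum mode function and $\Pw_0$ is the standard spectrum. With $q_\bk=a_\bk+a^\dagger_{-\bk}$ and $p_\bk=-i(a_\bk-a^\dagger_{-\bk})$, the Fourier components of the field are
\be
\zeta_\bk(\eta)=\sigma_k\left[\re T_k(\eta)\,q_\bk-\im T_k(\eta)\,p_\bk\right].
\ee
Thus $\sigma_kq_\bk$ is the perturbation left on $\Sigma_e$, the growing mode, and $p_\bk$ is the amplitude of the decaying mode.

Let $\mathfrak h$ be the real Hilbert space of square-integrable functions with $h(-\bk)=h(\bk)^*$. We write $q(h)=\int d^3k\,h^*q_\bk$, and similarly $p(h)$. Then $[q(h),p(h')]=2i(h,h')$, and both $q(h)$ and $p(h)$ have vacuum variance $(h,h)$.

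\medskip\noindent{\bf Lemma 1.} {\it The functions $T_k$ and $T_k'/k^2$ are holomorphic for $\im k\ge0$, and $T_{-k}=T_k^*$ for real $k$. For $\eta$ in a compact subset of $(-\infty,\eta_e)$, they and each of their time derivatives are bounded there by $C(1+|k|)^Ne^{-(\eta_e-\eta)\im k}$, for some $C$ and $N$.}

\medskip\noindent{\it Proof.} In the de Sitter limit this is read off from $T_k=(1+ik\eta)e^{-ik\eta}$. In general, $J_k$ solves a linear equation with data entire in $k$, so it is entire, and it has exponential type by Gronwall's inequality. At $k=0$ we have $J=1$ and $\partial_kJ=0$, so $J_k'/k^2$ is entire too.

Next, $J_k(\eta_e)\neq0$ for $\im k\ge0$. For real $k\ne0$ this follows from the conserved nonzero Wronskian of $J_k$ and $J_k^*$. For $\im k>0$, $J_k$ decays in the past. A zero at $\eta_e$ would give $\int z^2|J'|^2=k^2\int z^2|J|^2$, hence $k^2\ge0$, which is impossible.

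Finally, $m=izJ_ke^{ik\eta}/(ck)$ satisfies
\be
m(\eta)=1+\int_{-\infty}^{\eta}\frac{e^{2ik(\eta-\eta')}-1}{2ik}\,\frac{z''}{z}(\eta')\,m(\eta')\,d\eta' .
\ee
Since $z''/z$ is integrable, $m=1+O(1/|k|)$ and $m'=O(1)$ for large $|k|$, uniformly in $\im k\ge0$. This bounds $T_k$ and $T_k'/k^2$. The field equation bounds the higher derivatives. $\square$

\subsection{Local observables}

A process that respects general covariance must act on gauge-invariant quantities. The field $\zeta$ is not locally measurable, since a constant $\zeta$ and a constant gradient of $\zeta$ are changes of coordinates \cite{Weinberg,HHK}. What can be measured locally are the intrinsic and extrinsic curvatures of the surfaces of constant inflaton.\footnote{Complete sets of local gauge-invariant fields are discussed in \cite{FHH,FHK}. The lapse and the comoving density perturbation, both proportional to $\zeta'$, are combinations of the traces of the two curvatures.} With the constraints solved as in \cite{Maldacena}, their scalar parts are
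\be
\delta R_{ij}=-(\partial_i\partial_j+\delta_{ij}\nabla^2)\zeta,\qquad
\delta K^i{}_j=\partial_i\partial_j\Big(\frac{\zeta}{a^2H}-\epsilon\nabla^{-2}\dot\zeta\Big).
\ee
By a {\it local observable} in a compact region $O$ we mean a smearing of these two fields over $O$. Its scalar part has the form
\be\label{B}
B=\int d\eta\,d^3x\left[F^{ij}\partial_i\partial_j\zeta+E^{ij}\partial_i\partial_j\nabla^{-2}\zeta'\right],
\ee
where $F^{ij}$ and $E^{ij}$ are real distributions supported in $O$. The tensor part commutes with $q$ and $p$. We write $\mathcal A(O)$ for the von Neumann algebra generated by the smoothly smeared local observables in $O$.

For a unit vector $\bn$ define
\be\label{g}
g_\bn(k)=\int d\eta\,d^3x\;e^{-ik\bn\cdot\bx}\,n_in_j\left[-k^2F^{ij}T_k(\eta)+E^{ij}T_k'(\eta)\right].
\ee
For $k>0$, let $\alpha(k\bn)$ and $\beta(k\bn)$ be the same integral with $T_k$ replaced by $\re T_k$ and $\im T_k$ respectively. Then
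\be\label{ab}
B=(2\pi)^{-3/2}\left[q(\sigma\alpha)-p(\sigma\beta)\right],\qquad
g_\bn(k)=\alpha+i\beta,\qquad g_{-\bn}(k)=\alpha^*+i\beta^*,
\ee
with $\alpha$ and $\beta$ evaluated at $k\bn$.

We say that $O$ is {\it inside the horizon} if it lies in the open past light cone of some point of $\Sigma_e$. In the de Sitter limit, a ball on a slice of constant $\eta$ is inside the horizon exactly when its physical radius is less than $1/H$. Place the tip of the cone at $\bx=0$, so that $\eta_e-\eta-|\bx|$ has a positive minimum on $O$. By Lemma 1, $g_\bn/k^2$ is holomorphic for $\im k\ge0$, and there
\be\label{bound}
|g_\bn(k)|\le C|k|^2(1+|k|)^Ne^{-d\,\im k},
\ee
with $d>0$ depending only on $O$. The factor $|k|^2$ comes from gauge invariance, and the exponential from the horizon.

\subsection{Seeds}

As in \cite{Sudarsky}, structure is present when the expectation value of the perturbation is inhomogeneous. Let the final ensemble be decomposed, in any statistically homogeneous way, into states $\omega_w$. These may be collapse outcomes or decohered branches, and we do not ask how they are selected. The {\it spectrum of the seeds}, $\Sd$, is the power spectrum of the random field $\omega_w(\zeta)$ on $\Sigma_e$:
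\be
\mathbb E\left[\omega_w(q(h))^2\right]=\int d^3k\,\frac{\Sd}{\Pw_0}\,|h|^2 .
\ee
The total spectrum $\Pw$ is defined in the same way from $\mathbb E[\omega_w(q(h)^2)]$. Unitary evolution gives $\Pw=\Pw_0$ and $\Sd=0$. The standard account needs $\Sd\simeq\Pw\simeq\Pw_0$.

\section{Decoherence and collapse inside the horizon}

\subsection{The class of mechanisms}

Let the standard evolution be interrupted by {\it events}. An event is a family of operators $M_i$ with $\sum_iM_i^\dagger M_i=1$. It may be a collapse with outcome $i$, or an encounter with a piece of environment that is then traced out. Events may depend on earlier outcomes and need not be Gaussian. We assume the following.
\begin{itemize}
\item {\bf a) Locality.} The $M_i$ of each event belong to $\mathcal A(O)$, for some $O$ inside the horizon. Different events may lie in different light cones.
\item {\bf b) No drift.} $\sum_iM_i^\dagger LM_i=L$ for every $L$ linear in $q$ and $p$. That is, the mean perturbation obeys the standard equation.
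\item {\bf c) Homogeneity.} The law of the events is invariant under spatial translations.
\end{itemize}
Condition b) holds for collapses of the Ghirardi--Rimini--Weber (GRW) type, $M_y\propto e^{-\gamma(B-y)^2}$, and for CSL with Hermitian linear collapse operators. It also holds for random forces of zero mean, and for linearly coupled environments whose friction and frequency shifts are neglected.

Let $\psi$ be the state just before an event. Writing $LM_i=M_iL+[L,M_i]$ and using b) to cancel the cross term, we get the familiar addition of measurement noise \cite{AG},
\be
\sum_i\|LM_i\psi\|^2=\|L\psi\|^2+\nu(L),\qquad \nu(L)=\sum_i\|[L,M_i]\psi\|^2 .
\ee
By a), the positive quadratic form $\nu$ depends on $L$ only through the functions $i[L,\delta R_{ij}]$ and $i[L,\delta K^i{}_j]$ on $O$. As a regularity condition, we assume that $\nu$ is bounded by the square of some Sobolev norm of these functions. A bounded positive form on a Hilbert space is a sum of squares of continuous linear functionals. Hence $\nu(L)=\sum_m|[B_m,L]|^2$, with local observables $B_m$ in $O$.

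We now sum over events and average over outcomes. For infinite or continuous families of events the sum becomes an integral, and c) gives
\be\label{class}
\langle L^2\rangle=\langle0|L^2|0\rangle+\int d\mu(B)\int d^3y\;|[B_{\mathbf y},L]|^2 .
\ee
Here $\mu$ is a positive measure on local observables inside the horizon, and $B_{\mathbf y}$ is the translate of $B$ by $\mathbf y$. Equation (\ref{class}) is all that we use, and it may be taken as the definition of the class.

By (\ref{ab}) and Plancherel's theorem,
\be
\langle q(h)^2\rangle=\int d^3k\,(1+\Delta)|h|^2,\qquad
\langle p(h)^2\rangle=\int d^3k\,(1+D)|h|^2,
\ee
where
\be\label{DD}
\Delta(\bk)=4\sigma_k^2\int d\mu\,|\beta|^2,\qquad D(\bk)=4\sigma_k^2\int d\mu\,|\alpha|^2 .
\ee
So $\Delta=(\Pw-\Pw_0)/\Pw_0$ is the excess power. The quantity $D$ measures decoherence in the field basis. In a Gaussian ensemble, for instance, the coherence between two values of $q$ a distance $y$ apart is $\langle e^{iyp/2}\rangle=e^{-(1+D)y^2/8}$. The standard account needs $D\gg1$ together with $\Delta\ll1$.

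\subsection{The sum rule}

For $0\le s<1$ and any pivot scale $k_0>0$, define
\be
w_s(k)=\frac{\cos(s\arctan\sinh t)}{\cosh^st},\qquad t=\ln\frac{k}{k_0},\qquad
C_s=\tan^2\frac{\pi(1+s)}{4}.
\ee
The weight $w_s$ is positive and falls off like $e^{-s|t|}$. Note that $w_0=1$ and $C_0=1$.

\medskip\noindent{\bf Theorem 1.} {\it Consider a mechanism obeying (\ref{class}). Along each ray $\bk=k\bn$,
\be\label{sum}
\int_0^\infty\frac{dk}{k}\,\frac{D}{\Pw_0}=\int_0^\infty\frac{dk}{k}\,\frac{\Delta}{\Pw_0}.
\ee
More generally, for all $s$ and $k_0$,
\be\label{loc}
\int_0^\infty\frac{dk}{k}\,w_s\frac{D}{\Pw_0}\le C_s\int_0^\infty\frac{dk}{k}\,w_s\frac{\Delta}{\Pw_0},
\ee
and the same holds with $D$ and $\Delta$ exchanged. For every choice of branches, and almost every $\bk$,
\be\label{seed}
\frac{\Sd}{\Pw_0}\le\Delta+\frac{D}{1+D}.
\ee
In particular, $\Pw=\Pw_0$ implies $\Sd=0$. If the mechanism is scale invariant in the de Sitter limit, then
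\be\label{main}
D=\Delta,\qquad \Sd\le\Pw-\frac{\Pw_0^2}{\Pw}.
\ee}

\noindent{\it Proof.} Fix one observable $B$ and set $\Gamma(k)=g_\bn(k)g_{-\bn}(k)/k^4$. By (\ref{bound}), $\Gamma$ is holomorphic for $\im k\ge0$ and bounded there by a polynomial times $e^{-2d\,\im k}$. On the real axis $\Gamma(-k)=\Gamma(k)^*$, and for $k>0$ equation (\ref{ab}) gives
\be
k^4\Gamma=|\alpha|^2-|\beta|^2+2i\,\re(\alpha\beta^*).
\ee

Define
\be
\psi_s(k)=\left[1+\tfrac12\left(y+y^{-1}\right)\right]^{-s},\qquad y=-ik/k_0 .
\ee
For $\im k\ge0$ the bracket has real part at least $1$. So $\psi_s$ is bounded, holomorphic in the open upper half plane, and continuous up to the real axis, where $\psi_s(-k)=\psi_s(k)^*$. For $k>0$ it equals $(1-i\sinh t)^{-s}$. Therefore
\be
\re\psi_s=w_s,\qquad |\im\psi_s|\le w_s\tan(\pi s/2).
\ee

Let $\rho$ be a smooth even probability density supported in $[-1,1]$, and let $0<\tau<d$. Then $\hat\rho(\tau k)^2\psi_s\Gamma$ decays faster than any power in the upper half plane. By Cauchy's theorem its integral over the real axis vanishes, so
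\be\label{cauchy}
\int_0^\infty\frac{dk}{k^4}\,\hat\rho(\tau k)^2\left[w_s\left(|\alpha|^2-|\beta|^2\right)-2\,\im\psi_s\,\re(\alpha\beta^*)\right]=0 .
\ee
Let $I_\alpha=\int_0^\infty\hat\rho(\tau k)^2w_s|\alpha|^2k^{-4}dk$, and define $I_\beta$ likewise. The Cauchy--Schwarz inequality turns (\ref{cauchy}) into
\be
|I_\alpha-I_\beta|\le2\tan(\pi s/2)\sqrt{I_\alpha I_\beta}.
\ee
Solving this quadratic inequality gives $I_\alpha\le C_sI_\beta$ and $I_\beta\le C_sI_\alpha$, because $\tan\theta+\sec\theta=\tan(\pi/4+\theta/2)$.

We have $\hat\rho(\tau k)^2\le1$, and it tends to $1$ as $\tau\to0$. By Fatou's lemma the two integrals converge, in $[0,\infty]$, to their values without this factor. Now integrate over $\mu$, and use $D/\Pw_0=8\pi^2k^{-3}\int d\mu\,|\alpha|^2$ and its analogue for $\Delta$. This proves (\ref{loc}) and its converse. The case $s=0$ is (\ref{sum}).

For (\ref{seed}), take $h\in\mathfrak h$ bounded, with compact support away from $\bk=0$, and put $h'=h/(1+D)$. In each branch, the uncertainty relation gives ${\rm Var}_w\,q(h)\;{\rm Var}_w\,p(h')\ge(h,h')^2$. By the Cauchy--Schwarz inequality the same holds for the averaged variances. Also
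\be
\mathbb E\,{\rm Var}_w\,p(h')\le\langle p(h')^2\rangle=(h,h').
\ee
Hence $\mathbb E\,{\rm Var}_w\,q(h)\ge(h,h')$. Subtracting this from $\langle q(h)^2\rangle$ gives
\be
\mathbb E\left[\omega_w(q(h))^2\right]\le\int d^3k\Big(1+\Delta-\frac1{1+D}\Big)|h|^2,
\ee
which is (\ref{seed}). If $\Delta=0$, then $D=0$ almost everywhere by (\ref{sum}), and so $\Sd=0$.

In the scale-invariant case, $\Pw_0$, $D$ and $\Delta$ are constant along each ray. For $s>0$ the weight is integrable, so $D\le C_s\Delta$ and $\Delta\le C_sD$. Letting $s\to0$ gives $D=\Delta$, and then (\ref{seed}) gives (\ref{main}). $\square$

\medskip
The identity (\ref{sum}) is a cosmological relative of the equipartition of energy for waves in three dimensions, which Duffin derived from the Paley--Wiener theorem \cite{Duffin}. The weights in (\ref{loc}) follow the method used for weighted estimates of the Hilbert transform \cite{HS}.

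The theorem has three consequences that we want to emphasize.
\begin{itemize}
\item {\bf I) The seeds are paid for by noise.} If $99\%$ of the power is to lie in the seeds, (\ref{main}) requires $\Pw\ge10\,\Pw_0$. At least nine tenths of the observed spectrum would then come from the mechanism and not from the vacuum. In the terms of \cite{MV20}, no rate both collapses the state and preserves the Born-rule spectrum.
\item {\bf II) Decoherence is not free.} In the scale-invariant case, each real mode of a Gaussian ensemble has purity at least $[(1+D)(1+\Delta)]^{-1/2}=\Pw_0/\Pw$. This holds however long the mode stays outside the horizon.
\item {\bf III) The cost cannot easily be moved to other scales.} For a general background, (\ref{loc}) and (\ref{seed}) give
\be
\int\frac{dk}{k}\,w_s\frac{\Sd}{\Pw_0^2}\le(1+C_s)\int\frac{dk}{k}\,w_s\frac{\Pw-\Pw_0}{\Pw_0^2}.
\ee
For $s=1/2$ we have $C_s=(1+\sqrt2)^2$, and excess power $N$ e-folds away from $k_0$ counts only with a weight of order $e^{-N/2}$.
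\end{itemize}

\section{The exacerbated problem: arbitrary processes in one light cone}

One might hope that a nonlinear or dissipative process could undo its own noise. For a process confined to one past light cone we can rule this out, without conditions b) and c) and without the regularity condition.

\medskip\noindent{\bf Theorem 2.} {\it Let $O$ be inside the horizon, and let $M_i\in\mathcal A(O)$ with $\sum_iM_i^\dagger M_i=1$. Suppose that, after this process acts on the vacuum, the probability distribution of $\zeta$ on $\Sigma_e$ is the standard one. Then every outcome leaves the scalar perturbations in the vacuum.}

\medskip
Any finite sequence of interactions and collapses in $O$, with feedback, is such a process. For the proof, let $\V\subset\mathfrak h\oplus\mathfrak h$ be the closure of the set of pairs $(\sigma\alpha,\sigma\beta)$ of smoothly smeared local observables in $O$. Let $\V_2\subset\mathfrak h$ be the closure of the set of their second entries. The next lemma combines (\ref{bound}) with a form of the antilocality of Segal and Goodman \cite{SG}.

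\medskip\noindent{\bf Lemma 2.} {\it If $(f,h)\in\V$, and either $h=0$ or $f\in\V_2$, then $f=h=0$.}

\medskip\noindent{\it Proof.} For a local observable and real $k$ of either sign, put
\be
\alpha_\bn(k)=\frac{g_\bn(k)+g_{-\bn}(-k)}{2},\qquad
\beta_\bn(k)=\frac{g_\bn(k)-g_{-\bn}(-k)}{2i}.
\ee
For $k>0$ these are $\alpha(k\bn)$ and $\beta(k\bn)$. They have three properties.
\begin{itemize}
\item[(i)] $\alpha_\bn(-k)=\alpha_{-\bn}(k)$ and $\beta_\bn(-k)=-\beta_{-\bn}(k)$.
\item[(ii)] After multiplication by $J_k(\eta_e)J_{-k}(\eta_e)$, they are entire, of exponential type bounded in terms of $O$, and polynomially bounded on the real axis. So the Fourier transforms of these products are supported in a fixed interval.
\item[(iii)] By (\ref{bound}), $g_\bn(k)=\int e^{iku}\gamma_\bn(u)\,du$ for a distribution $\gamma_\bn$ supported in $u\ge d$.
\end{itemize}
These properties pass to the closures. Indeed, $\sigma_k^2k^2\ge{\rm const}/k$. So norm convergence implies, along a subsequence and for almost every $\bn$, convergence in $L^2(dk/|k|)$, and hence as tempered distributions. This preserves parities and supports. Since $J_k(\eta_e)$ has no real zeros, (ii) shows that the limits $\alpha_\bn$ and $\beta_\bn$ are real analytic on the whole line.

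Now let $\alpha_\bn,\beta_\bn$ belong to $(f,h)$, and suppose $f\in\V_2$. Then $\alpha_\bn$ agrees for $k>0$ with an analytic function $\tilde\beta_\bn$ that has the parity of $\beta_\bn$. By analyticity they agree for all $k$, and the opposite parities in (i) force both to vanish. So in both cases of the lemma, one of $\alpha_\bn$ and $\beta_\bn$ is zero. This means $g_\bn(k)=\pm g_{-\bn}(-k)$. By (iii) the Fourier transforms of the two sides have disjoint supports, so $g_\bn=0$. $\square$

\medskip\noindent{\it Proof of Theorem 2.} Take matrix elements of the $M_i$ between the tensor vacuum and a basis of tensor states. This gives operators on the scalar Fock space, which we again call $M_i$, and they still satisfy $\sum_iM_i^\dagger M_i=1$. We will show that they are multiples of the identity.

For $v=(f,h)$ let $W(v)=e^{i[q(f)-p(h)]}$. Let $\V'$ be the symplectic complement of $\V$. Each $M_i$ commutes with $W(v')$ for all $v'\in\V'$. Recall that $\V''=\V$, and that a subspace is dense exactly when its symplectic complement is zero.

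Fix $f\in\mathfrak h$ and put
\be
U=e^{iq(f)},\qquad X=\sum_iM_i^\dagger UM_i-U,\qquad
\varphi(v)=\langle0|W(v)^\dagger XW(v)|0\rangle .
\ee
Let $u\perp\V_2$. Then $(u,0)\in\V'$, so $e^{itq(u)}$ commutes with the $M_i$ and with $X$. The hypothesis, applied to the characteristic function at $f+tu$, gives $\langle0|Xe^{itq(u)}|0\rangle=0$ for all real $t$. This function is entire in $t$, so $\langle0|Xe^{2q(u)}|0\rangle=0$. The vector $W(0,u)|0\rangle$ is proportional to $e^{q(u)}|0\rangle$. Therefore $\varphi(0,u)=0$.

For $v'\in\V'$, conjugation by $W(v')$ multiplies $X$ by a phase. So $\varphi$ vanishes on the whole subspace $\V'+(0\oplus\V_2^\perp)$. The symplectic complement of this subspace consists of the elements of $\V$ whose first entry lies in $\V_2$, and it is zero by Lemma 2. The subspace is therefore dense, and $\varphi\equiv0$ by continuity. A bounded operator with zero expectation in every coherent state vanishes, so $X=0$.

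It follows that
\be
\sum_i[U,M_i]^\dagger[U,M_i]=-X^\dagger U-U^\dagger X=0 .
\ee
Hence each $M_i$ commutes with $W(v)$ for all $v$ in $\V'+(\mathfrak h\oplus0)$. The symplectic complement of this subspace consists of the elements of $\V$ with second entry zero, so by Lemma 2 the subspace is dense. The Fock representation is irreducible, and so each $M_i$ is a multiple of the identity. $\square$

\section{A concrete example}

Consider CSL in the de Sitter limit, with a rate $\lambda$ per unit spacetime volume $d{\rm vol}=d\eta\,d^3x/(H\eta)^4$. In the interaction picture the ensemble evolves by
\be\label{csl}
d\hat\varrho=-\frac\lambda2\int d{\rm vol}\,[B_{\eta,\bx},[B_{\eta,\bx},\hat\varrho]] .
\ee
Put $\xi=k|\eta|$, so that $T_k=(1-i\xi)e^{i\xi}$. For collapse operators whose $\alpha$ and $\beta$ depend only on $\xi$ and $\bn$, equation (\ref{DD}) becomes
\be\label{cslD}
D=\Lambda\int_0^\infty\frac{d\xi}{\xi^4}\,|\alpha|^2,\qquad
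\Delta=\Lambda\int_0^\infty\frac{d\xi}{\xi^4}\,|\beta|^2,\qquad
\Lambda=\frac{8\pi^2\lambda\Pw_0}{H^4}.
\ee

Take first the comoving density perturbation, which is proportional to $\eta\zeta'$. It is the exceptional choice left open in \cite{MV20}. Smear it with a Gaussian of physical width $r_c$. Then
\be
(\alpha,\beta)=\xi^2e^{-H^2r_c^2\xi^2/2}(\cos\xi,\sin\xi),
\ee
and the two integrals are
\be
D,\ \Delta=\frac{\Lambda\sqrt\pi}{4Hr_c}\left(1\pm e^{-1/H^2r_c^2}\right),\qquad
\frac{D}{\Delta}=\coth\frac{1}{2H^2r_c^2}.
\ee
The equality $D=\Delta$ is violated only through the tail of the Gaussian that reaches beyond the horizon. The violation is exponentially small when $Hr_c\ll1$.

We next show that (\ref{main}) cannot be improved. Let $\chi\not\equiv0$ be a smooth radial function supported in a ball of any radius less than $1$. Smear the four fields
\be
\eta^2\nabla^2\zeta+\eta\zeta',\qquad \eta^2\partial_i\zeta'\quad(i=1,2,3)
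\ee
with $\chi_\eta(\bx)=|\eta|^{-3}\chi(\bx/|\eta|)$, and use them all as collapse operators in (\ref{csl}). Up to constant phases, their pairs $(\alpha,\beta)$ are
\be
\xi^3\hat\chi(\xi)\,(-\sin\xi,\cos\xi),\qquad n_i\,\xi^3\hat\chi(\xi)\,(\cos\xi,\sin\xi).
\ee
The sum of their outer products is $\xi^6\hat\chi^2$ times the unit matrix. The final ensemble is therefore Gaussian, with uncorrelated $q$ and $p$ of equal variance $1+\Delta$. The value of $\Delta$ can be chosen freely through $\lambda$.

This ensemble is a mixture of pure Gaussian states with variances $1/(1+\Delta)$ in $q$ and $1+\Delta$ in $p$, displaced in $q$ by a Gaussian random field of variance $1+\Delta-1/(1+\Delta)$. For these branches (\ref{main}) is an equality. So the bound is attained for every value of $\Pw/\Pw_0$, and for every range below the Hubble radius.

\section{Other ideas, and what escapes the theorems}

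Many published models do achieve $D\gg1$ with $\Delta\ll1$. Theorem 1 shows that each must give up one of our hypotheses, and it is useful to see which.

\begin{itemize}
\item {\bf Coupling to the field amplitude.} The environments of \cite{KP,MV18} and the collapse operators of \cite{MVP,Das} involve the undifferentiated field. Then $g_\bn$ lacks the factor $k^2$ in (\ref{bound}), and $D$ can grow without limit. For the curvature perturbation such a coupling is not a local observable. Decoherence obtained by tracing out short comoving modes \cite{Minimal} is also outside our class, and its size depends on how the subsystem is defined \cite{Lu}. By contrast, a heavy field coupled to $\zeta'$ was found in \cite{Recoh} to leave the state almost pure, which is in the spirit of (\ref{main}).

\item {\bf Correlations beyond the horizon.} A light environment can be correlated over many Hubble radii. The same is true of CSL noise with the laboratory value $r_c\sim10^{-7}\,$m, which far exceeds $1/H$ in high-scale inflation. We do not exclude these.

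\item {\bf Drift.} Dissipative laws, and those with collapse operators quadratic in the field \cite{Gundhi}, can violate b). Theorem 2 covers them in one light cone. It does not exclude cancellations between events in different cones.

\item {\bf Later times.} Events too close to $\Sigma_e$ to fit inside a cone, and events after inflation, are not constrained.
\end{itemize}

In the semiclassical scheme of \cite{PSS,Sudarsky} only the inflaton is quantized. Neglecting its mass, $\delta\phi$ obeys our equation with $z=a$. The theorems then apply to collapses built from $\partial_i\partial_j\delta\phi$ and $\delta\phi'$. The latter is the operator whose expectation value sources the Newtonian potential in that scheme.

Finally, observations measure $\Pw$ and not $\Pw_0$. A scenario with $\Delta\gg1$ is therefore not ruled out by the amplitude alone. What it loses is the explanation of that amplitude by vacuum fluctuations.

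\section{Addressing the problem}

The obstruction disappears as soon as the horizon is crossed. It is known that noise confined to the decaying mode does not affect the spectrum \cite{KP,Campo}. The point here is that this can be arranged with local gauge-invariant operators, at the shortest range that Theorem 1 permits.

\medskip\noindent{\bf Theorem 3.} {\it In the de Sitter limit, let $\kappa>0$ and $0<r<1$. There is a homogeneous, isotropic and scale-invariant CSL law, whose collapse operators are local observables in balls of physical radius $(1+\kappa)/H$, with the following properties.
\begin{itemize}
\item[1)] The probability distribution of $\zeta$ on $\Sigma_e$ is exactly the standard one, and $\Sd=r\,\Pw_0$.
\item[2)] At each $\eta<0$, the collapsed state is almost surely inhomogeneous and Hadamard. The latter means that the two-point functions of $\delta R_{ij}$ and $\delta K^i{}_j$ differ from the vacuum ones by smooth functions.
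\item[3)] The result does not depend on the order of the collapses, and they allow no superluminal signalling.
\end{itemize}}

\noindent{\it Proof.} Let $Q=\zeta|_{\Sigma_e}$. From $T_k=(1-i\xi)e^{i\xi}$ and $|\eta|T_k'=-\xi^2e^{i\xi}$ one checks that, at every time,
\be\label{kirch}
Q_\bk=\frac{\sin\xi}{\xi}\,\zeta_\bk(\eta)+\frac{\sin\xi-\xi\cos\xi}{\xi^3}\,|\eta|\,\zeta_\bk'(\eta).
\ee
In position space, $Q$ is the mean of $\zeta$ over the Hubble sphere plus the mean of $\dot\zeta/3H$ over the Hubble ball. This is Kirchhoff's formula for de Sitter space (see \cite{Yagdjian}).

Take $\chi$ smooth and radial, supported in the ball of radius $\kappa$, with $\int\chi=1$. Define
\be
B_{\eta,\bx}=\eta^2\,(\chi_\eta*\nabla^2Q)(\bx).
\ee
By (\ref{kirch}), this is a smearing of $\nabla^2\zeta$ and $\nabla^2\zeta'$ over the ball of physical radius $(1+\kappa)/H$ on the slice $\eta$. It has $\alpha=-\xi^2\hat\chi(\xi)$ and $\beta=0$.

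All these operators are functions of $q$, so they commute, and their order is immaterial. Given the CSL record $y(\eta,\bx)$, the state is proportional to $\exp[-\lambda\int d{\rm vol}\,(B-y)^2]|0\rangle$. For each real Fourier mode, the collapses up to time $\eta$ amount to a Gaussian measurement of $q$ with error variance $1/D(k,\eta)$, where
\be\label{Dt}
D(k,\eta)=\Lambda\int_{k|\eta|}^\infty\hat\chi(\xi)^2\,d\xi .
\ee
The collapsed state is thus the pure Gaussian state with variance $1/(1+D)$ in $q$ and $1+D$ in $p$. Its mean $p$ is zero, and its mean $q$ is a Gaussian random field of variance $D/(1+D)$. In infinite volume we take this as its definition.

Averaging over the record returns the vacuum distribution of $q$. At $\eta=0$, $D$ is independent of $k$, and we choose $\lambda$ so that $D/(1+D)=r$. This proves 1).

For $\eta<0$, $D(k,\eta)$ is bounded and decreases faster than any power of $k$. The curvature fields are infrared finite because of their factor $k^2$. So their connected two-point functions differ from the vacuum ones by smooth functions. Their expectation values are stationary Gaussian fields with rapidly decreasing spectra, and hence almost surely smooth. The spectrum of the mean of $\nabla^2Q$ is absolutely continuous and nonzero, so that field is almost surely not constant. This proves 2).

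Finally, averaged over its outcome, each collapse is a Gaussian mixture of the unitaries $e^{itB}$. It maps every Weyl operator to a multiple of itself, and acts trivially on those spacelike to the ball. It therefore never enlarges the region in which an observable is localized. This excludes signalling, including the indirect kind found by Sorkin \cite{Sorkin,Jubb}, and proves 3). $\square$

\medskip
The function (\ref{Dt}) depends only on $k|\eta|$. Each mode therefore collapses at a conformal time proportional to its wavelength. This rule had to be assumed in \cite{PSS,Sudarsky}, and the CSL models of \cite{CPS,Das} needed a mode-dependent rate to obtain a flat spectrum. Here the rule follows from one constant rate and one fixed physical range. Hadamard-preserving covariant collapses were constructed in \cite{JKS} for compact spatial sections, without an application to the primordial spectrum.

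This law is an existence proof and not a complete theory. It uses the inflaton slicing and the constant $H$, and it does not address laboratory measurements. Taking $r$ very close to $1$ excites the decaying mode strongly, and linear theory must eventually fail \cite{Campo,Haque}.

\section{Conclusions}

The symmetry argument of \cite{Sudarsky} shows that unitary evolution produces no seeds. Within linear perturbation theory, we have shown that branching and collapse produce none either, as long as they act on local observables inside the horizon, cause no drift, and keep the standard spectrum. If the spectrum is allowed to change, the seeds are bounded by the change, and in the scale-invariant case the optimal bound is $\Sd\le\Pw-\Pw_0^2/\Pw$. In a single light cone, preserving the standard statistics forbids seeds for every process whatsoever.

A range larger than the Hubble radius, by however little, removes the obstruction entirely. So a drift-free, gauge-invariant mechanism that turns the vacuum uncertainties into structure during inflation must act coherently on regions that no single point at the end of inflation can see. Whether homogeneous dissipative mechanisms obey a similar restriction, and what survives beyond linear order, remain open.

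\begin{thebibliography}{99}

\bibitem{Sudarsky} ``Shortcomings in the Understanding of Why Cosmological Perturbations Look Classical'', D. Sudarsky, {\it Int. J. Mod. Phys. D} {\bf 20}, 509 (2011) [arXiv:0906.0315].

\bibitem{KP} ``Why do cosmological perturbations look classical to us?'', C. Kiefer and D. Polarski [arXiv:0810.0087].

\bibitem{Berjon} ``Critical review of prevailing explanations for the emergence of classicality in cosmology'', J. Berjon, E. Okon and D. Sudarsky [arXiv:2009.09999].

\bibitem{PSS} ``On the quantum origin of the seeds of cosmic structure'', A. Perez, H. Sahlmann and D. Sudarsky, {\it Class. Quant. Grav.} {\bf 23}, 2317 (2006).

\bibitem{MV18} ``Observational constraints on quantum decoherence during inflation'', J. Martin and V. Vennin [arXiv:1801.09949].

\bibitem{Minimal} ``Minimal decoherence from inflation'', C. P. Burgess, R. Holman, G. Kaplanek, J. Martin and V. Vennin [arXiv:2211.11046].

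\bibitem{Recoh} ``Quantum recoherence in the early universe'', T. Colas, J. Grain and V. Vennin [arXiv:2212.09486].

\bibitem{MVP} ``Cosmological Inflation and the Quantum Measurement Problem'', J. Martin, V. Vennin and P. Peter [arXiv:1207.2086].

\bibitem{CPS} P. Ca\~nate, P. Pearle and D. Sudarsky, {\it Phys. Rev. D} {\bf 87}, 104024 (2013).

\bibitem{Das} S. Das, K. Lochan, S. Sahu and T. P. Singh, {\it Phys. Rev. D} {\bf 88}, 085020 (2013) [arXiv:1304.5094].

\bibitem{MV20} ``A cosmic shadow on CSL'', J. Martin and V. Vennin, {\it Phys. Rev. Lett.} {\bf 124}, 080402 (2020) [arXiv:1906.04405].

\bibitem{Landscape} ``Discussions about the landscape of possibilities for treatments of cosmic inflation involving continuous spontaneous localization models'', G. R. Bengochea, G. Le\'on, P. Pearle and D. Sudarsky [arXiv:2008.05285].

\bibitem{Gundhi} ``Impact of dynamical collapse models on inflationary cosmology'', A. Gundhi, J. L. Gaona-Reyes, M. Carlesso and A. Bassi [arXiv:2102.07688].

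\bibitem{Campo} ``Inflationary spectra and partially decohered distributions'', D. Campo and R. Parentani [arXiv:astro-ph/0505379].

\bibitem{Haque} ``A Landscape of Cosmological Decoherence'', S. S. Haque and B. Underwood [arXiv:2606.07663].

\bibitem{Weinberg} ``Adiabatic modes in cosmology'', S. Weinberg, {\it Phys. Rev. D} {\bf 67}, 123504 (2003).

\bibitem{HHK} ``Conformal symmetries of adiabatic modes in cosmology'', K. Hinterbichler, L. Hui and J. Khoury [arXiv:1203.6351].

\bibitem{FHH} ``Compactly supported linearised observables in single-field inflation'', M. B. Fr\"ob, T.-P. Hack and A. Higuchi [arXiv:1703.01158].

\bibitem{FHK} ``Approaches to linear local gauge-invariant observables in inflationary cosmologies'', M. B. Fr\"ob, T.-P. Hack and I. Khavkine [arXiv:1801.02632].

\bibitem{Maldacena} ``Non-Gaussian features of primordial fluctuations in single field inflationary models'', J. Maldacena, {\it JHEP} {\bf 05}, 013 (2003).

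\bibitem{AG} ``Quantum correlations: a generalized Heisenberg uncertainty relation'', E. Arthurs and M. S. Goodman, {\it Phys. Rev. Lett.} {\bf 60}, 2447 (1988).

\bibitem{Duffin} ``Equipartition of energy in wave motion'', R. J. Duffin, {\it J. Math. Anal. Appl.} {\bf 32}, 386 (1970).

\bibitem{HS} ``A problem in prediction theory'', H. Helson and G. Szeg\H{o}, {\it Ann. Mat. Pura Appl.} {\bf 51}, 107 (1960).

\bibitem{SG} ``Anti-locality of certain Lorentz-invariant operators'', I. E. Segal and R. W. Goodman, {\it J. Math. Mech.} {\bf 14}, 629 (1965).

\bibitem{Lu} ``Boundary terms, momenta, and the decoherence of the primordial curvature perturbation'', Y. Lu, Z. Yi and F. Zhang [arXiv:2612.25875].

\bibitem{Yagdjian} ``Huygens' principle for the Klein-Gordon equation in the de Sitter spacetime'', K. Yagdjian, {\it J. Math. Phys.} {\bf 54}, 091503 (2013).

\bibitem{Sorkin} ``Impossible measurements on quantum fields'', R. D. Sorkin [arXiv:gr-qc/9302018].

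\bibitem{Jubb} ``Causal state updates in real scalar quantum field theory'', I. Jubb, {\it Phys. Rev. D} {\bf 105}, 025003 (2022).

\bibitem{JKS} ``Generally covariant dynamical reduction models and the Hadamard condition'', B. A. Ju\'arez-Aubry, B. S. Kay and D. Sudarsky, {\it Phys. Rev. D} {\bf 97}, 025010 (2018) [arXiv:1708.09371].

\end{thebibliography}
\end{document}
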